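\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\E}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\submp}{\textsc{Sub-MP}\xspace}
\newcommand{\nwmc}{\textsc{Node-Wt-MC}\xspace}
\newcommand{\hmc}{\textsc{Hypergraph-MC}\xspace}

\title{Making the Unallocated Set Free: A Short Proof of the\\
$(2-2/k)$-Approximation for Submodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ene, Vondr\'ak and Wu proved that threshold rounding of the Lov\'asz
relaxation approximates Submodular Multiway Partition with $k$ terminals
within a factor of $2-2/k$. We give a half-page proof of this theorem. The
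sets that the rounding can leave unallocated form a chain. We subtract a modular
function from the objective so that it vanishes on this chain, after which
the unallocated set can be added to any part at no cost. The proof uses
submodularity once, and it yields a slightly stronger bound.

As a supplement, we give short proofs that the factor is optimal: by an
explicit construction in the value oracle model, and by a reduction from the
Khot--Regev theorem for Node-weighted and Hypergraph Multiway Cut.
\end{abstract}

\section{Introduction}

A function $f:2^V\to\RR$ is \emph{submodular} if
$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq V$. This note
concerns the following problem of Zhao, Nagamochi and
Ibaraki~\cite{ZNI05}.

\medskip
\noindent{\bf Submodular Multiway Partition} (\submp): {\em The input is a
value oracle for a submodular function $f:2^V\to\RR_+$, together with
$k\ge2$ distinct terminals $t_1,\dots,t_k\in V$. Minimize
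$\sum_{i=1}^k f(P_i)$ over all partitions $(P_1,\dots,P_k)$ of $V$ in which
$t_i\in P_i$ for each $i$.}

\medskip
\noindent
Two cut problems reduce to it.

\medskip
\noindent{\bf Node-weighted and Hypergraph Multiway Cut} (\nwmc, \hmc):
{\em Separate $k$ terminals from one another at minimum total weight, by
deleting non-terminal nodes of a graph or, respectively, hyperedges of a
hypergraph.}

\medskip
Greedy splitting approximates \submp within $k-1$~\cite{ZNI05}. Chekuri and
Ene introduced a convex relaxation based on the Lov\'asz
extension~\cite{CE11a} and rounded it within a factor of $2$~\cite{CE11b}.
Ene, Vondr\'ak and Wu~\cite{EVW} improved the factor to $2-2/k$, matching the
earlier bound for \nwmc~\cite{GVY04}, and showed that it is optimal. Their
analysis, the only one we know that attains $2-2/k$, first reproves the main
inequality of~\cite{CE11b} by uncrossing and convexity. It then derives a
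second inequality by further uncrossing, and takes a weighted combination of
the two \cite[Lemmas~2.5--2.8]{EVW}.

\medskip
\noindent{\bf Our contribution.}
The main contribution is a new proof of the approximation theorem
\cite[Theorems~2.1 and~2.2]{EVW}, for the same algorithm and in the same
generality. It needs neither of those two inequalities.

The obstacle in the analysis is the set $U(\theta)$ of elements that no
terminal receives at threshold $\theta$. The earlier proofs charge its cost
to all $k$ terminals jointly. We remove this cost instead. Every solution,
integral or fractional, assigns each element with total weight one, so
subtracting a modular function from $f$ changes all objective values by the
same constant. Since the sets $U(\theta)$ form a chain, the modular function
can be chosen so that the difference is nonnegative and vanishes on all of
them. Each part can then be compared with its own term in the relaxation.

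We also reprove the two matching lower bounds.
\begin{itemize}
\item A ratio below $2-2/k$ for \submp needs exponentially many value
queries \cite[Theorem~3.1]{EVW}. We write the hard functions down
explicitly, without the symmetry gap machinery of~\cite{V13}.
\item Such a ratio is Unique-Games-hard for \nwmc and \hmc
\cite[Corollary~4.4]{EVW}. We deduce this from the Vertex Cover hardness of
Khot and Regev~\cite{KR08}, which we use as a black box.
\end{itemize}
We do not treat the other results of~\cite{EVW}: the general Min-CSP theorem
(including hardness for hyperedges of size at most $k$), the lower bound for
symmetric functions, and the comparisons between relaxations and gaps.

\medskip
\noindent{\bf Discussion.}
The ingredients of the main proof are known. The modular function is the
greedy base of Edmonds~\cite{Edm70}, and Lemma~\ref{lem:shift} is a form of
his classical argument. Our ordering of $V$, and the marginal values along
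it, appear in the inductive proof of~\cite{CE11b}; the same ordering is used
for monotone functions in~\cite{BCJ24}. The rounding and the set
identity~\eqref{eq:reflect} are from~\cite{EVW}. The step that appears to be
new is to subtract this base before analyzing the rounding.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:approx} contains the whole proof of the approximation
theorem. Sections~\ref{sec:oracle} and~\ref{sec:ug}, which are independent of
it, contain the lower bounds.

\section{Approximation for Submodular Multiway Partition}
\label{sec:approx}

\begin{theorem}[\cite{EVW}]
\label{thm:main}
\submp can be approximated within $2-2/k$ in polynomial time in the value
oracle model, with $k$ part of the input.
\end{theorem}

\noindent{\bf The Lov\'asz relaxation.}
For $h:2^V\to\RR$ and $\by\in[0,1]^V$, let
$\hat h(\by)=\int_0^1 h(\{v:y_v>\theta\})\,d\theta$. The relaxation is
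\[
\min\Big\{\sum_{i=1}^k\hat f(\bx_i)\ :\
\bx_1,\dots,\bx_k\in[0,1]^V,\quad
\sum_{i=1}^k x_{i,v}=1\ \ \forall v\in V,\quad
x_{i,t_i}=1\ \ \forall i\in[k]\Big\}.
\]
The indicator vectors of a feasible partition form a solution of the same
cost. As in \cite{CE11b,EVW}, we use the standard fact that $\hat f$ is
convex~\cite{Lov83} and that, for rational-valued $f$, the ellipsoid method
solves this program in time polynomial in $|V|$ and the bit length of the
values of $f$~\cite{GLS88,CE11a}. Nothing else is quoted in this section.

Fix a feasible solution $\bx$, and for $\theta\in[0,1]$ put
\[
A_i(\theta)=\{v:x_{i,v}>\theta\},\qquad
U(\theta)=V\setminus\bigcup_{i=1}^kA_i(\theta)
=\{v:\max_i x_{i,v}\le\theta\}.
\]

\noindent{\bf Randomized rounding.}
\begin{itemize}
\item Draw $\theta\in(\frac12,1)$ and $\ell\in[k]$ uniformly and
independently.
\item Output $P_\ell=A_\ell(\theta)\cup U(\theta)$, and $P_i=A_i(\theta)$ for
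$i\ne\ell$.
\end{itemize}
The sets $A_i(\theta)$ are disjoint because $\theta>\frac12$, and
$t_i\in A_i(\theta)$ because $\theta<1$. So the output is feasible.

\begin{theorem}
\label{thm:round}
Let $f:2^V\to\RR$ be submodular, let $LP=\sum_i\hat f(\bx_i)$, and let
$C=f(V)+(k-1)f(\emptyset)$. Then
\[
\E\Big[\sum_{i=1}^kf(P_i)\Big]-C\ \le\ \Big(2-\frac2k\Big)(LP-C).
\]
In particular, if $f\ge0$, the expected cost is at most $(2-2/k)\,LP$.
\end{theorem}

The last assertion, which holds because $C\ge0$ and $2-2/k\ge1$, is
\cite[Theorem~2.2]{EVW}. Applied to an optimal $\bx$, it gives
Theorem~\ref{thm:main}. The output depends only on $\ell$ and on which of the
numbers $\max_ix_{i,v}$ exceed $\theta$, so a deterministic algorithm can try
all of the at most $k(|V|+1)$ outcomes.

To prove Theorem~\ref{thm:round}, list $V$ as $v_1,\dots,v_n$ in
nondecreasing order of $\max_ix_{i,v}$, and let $V_j=\{v_1,\dots,v_j\}$ for
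$0\le j\le n$. Every $U(\theta)$ is one of these prefixes. Define
\[
w(v_j)=f(V_j)-f(V_{j-1}),\qquad
g(S)=f(S)-f(\emptyset)-\sum_{v\in S}w(v).
\]

\begin{lemma}
\label{lem:shift}
For all $S\subseteq V$ and $\theta\in[0,1]$, we have
$g(S)\ge g(S\cup U(\theta))\ge0$.
\end{lemma}

\begin{proof}
The difference $g(S\cup V_j)-g(S\cup V_{j-1})$ is zero if $v_j\in S$.
Otherwise it equals
\[
\big(f(S\cup V_j)-f(S\cup V_{j-1})\big)-\big(f(V_j)-f(V_{j-1})\big),
\]
which is at most zero by submodularity. Hence
$g(S)\ge g(S\cup V_1)\ge\dots\ge g(S\cup V_n)=g(V)=0$, and
$g(S\cup U(\theta))$ is a term of this sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We have $\hat f(\bx_i)=\hat g(\bx_i)+f(\emptyset)+\sum_vw(v)x_{i,v}$ and
$kf(\emptyset)+\sum_vw(v)=C$. Since both $P$ and $\bx$ assign each element
with total weight one,
\[
\sum_if(P_i)-C=\sum_ig(P_i),\qquad LP-C=\sum_i\hat g(\bx_i).
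\]
It therefore suffices to show that $\E[g(P_i)]\le(2-2/k)\,\hat g(\bx_i)$ for
each $i$.

For $\theta>\frac12$,
\begin{equation}
\label{eq:reflect}
A_i(\theta)\cup U(\theta)=A_i(1-\theta)\cup U(\theta).
\end{equation}
Indeed, $A_i(\theta)\subseteq A_i(1-\theta)$. Conversely, if
$x_{i,v}>1-\theta$, then $x_{j,v}<\theta$ for all $j\ne i$, so $v$ lies in
$A_i(\theta)$ or in $U(\theta)$.

If $\ell\ne i$, then $g(P_i)=g(A_i(\theta))$. If $\ell=i$, then
$g(P_i)\le g(A_i(1-\theta))$ by~\eqref{eq:reflect} and
Lemma~\ref{lem:shift}. As $\theta$ has density $2$ on $(\frac12,1)$,
\[
\E[g(P_i)]\ \le\
\Big(2-\frac2k\Big)\int_{1/2}^1g(A_i(\theta))\,d\theta
+\frac2k\int_0^{1/2}g(A_i(\theta))\,d\theta
\ \le\ \Big(2-\frac2k\Big)\hat g(\bx_i),
\]
where the last step uses $g\ge0$ and $\frac2k\le2-\frac2k$.
\end{proof}

\section{Hardness in the Value Oracle Model}
\label{sec:oracle}

\begin{theorem}[\cite{EVW}]
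\label{thm:oracle}
Fix $k\ge3$ and $0<\epsilon<1$. Any algorithm for \submp with $k$ terminals
that achieves the ratio $2-2/k-\epsilon$, with constant probability or in
expectation, makes $2^{\Omega(|V|)}$ value queries in the worst case.
\end{theorem}

We keep the row and column pattern of the instance in~\cite{EVW}, and hide it
with truncated cardinality functions. This way of hiding a random set comes
from \cite{GHIM09,SF11}; Santiago~\cite{San20} applied it to partitioning
without terminals.

\medskip
\noindent{\bf The instances.}
Let $\delta=\epsilon/2$ and let $m$ be a large integer. The ground set
consists of the terminals and of disjoint blocks $W_{ij}=W_{ji}$ of size
$4m$, one for each pair $\{i,j\}\subseteq[k]$. Each element of $W_{ij}$ picks
$i$ or $j$ as its \emph{owner}, uniformly and independently. Let
$N_i=\bigcup_{j\ne i}W_{ij}$, let $R_i$ be the set of elements owned by $i$,
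and let $C_i=N_i\setminus R_i$. Define
\begin{align*}
f_0(S)&=\sum_{i:\,t_i\in S}\min\big\{2m,\ |N_i\setminus S|\big\},\\
f_R(S)&=\sum_{i:\,t_i\in S}\min\big\{2m,\ |R_i\setminus S|
+\min\{|C_i\setminus S|,\,(1+\delta)m\}\big\}.
\end{align*}

Both functions are nonnegative and submodular. Sums and truncations preserve
monotone submodularity, so each of the outer minima is a nonnegative,
nonincreasing, submodular function $h$ of $S$. For such an $h$, the function
$S\mapsto{\bf 1}[t_i\in S]\,h(S)$ is submodular too. The only case to check is
$t_i\in S\setminus T$, where the required inequality is $h(S)\ge h(S\cup T)$.

\begin{lemma}
\label{lem:gap}
Every feasible partition costs at least $2m(k-1)$ under $f_0$, and some
feasible partition costs at most $(1+\delta)mk$ under $f_R$.
\end{lemma}

\begin{proof}
For $i\ne j$, the sets $N_i\setminus P_i$ and $N_j\setminus P_j$ together
cover $W_{ij}$, so one of them has at least $2m$ elements. Thus $f_0(P_i)=2m$
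for all but at most one $i$. For $f_R$, take $P_i=R_i\cup\{t_i\}$.
\end{proof}

\begin{lemma}
\label{lem:hide}
For every fixed $S$, we have $\Pr[f_R(S)\ne f_0(S)]\le k\,e^{-\delta^2m/(2k)}$.
\end{lemma}

\begin{proof}
The $i$-th terms can differ only if $|C_i\setminus S|>(1+\delta)m$ and
$|R_i\setminus S|<(1-\delta)m$. In that case
$|C_i\setminus S|-|R_i\setminus S|>2\delta m$. This difference is a sum of at
most $4km$ independent uniform signs. By Hoeffding's inequality, a sum of $N$
such signs exceeds $\lambda>0$ with probability at most $e^{-\lambda^2/(2N)}$.
A union bound over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Consider an algorithm that makes at most $q=e^{\delta^2m/(4k)}$ queries. Since
$|V|=k+2k(k-1)m$, we have $q=2^{\Omega(|V|)}$. Fix its random bits and run it
on $f_0$. Its queries and its $k$ output parts do not depend on the owners.
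By Lemma~\ref{lem:hide}, $f_R$ agrees with $f_0$ on all these sets, except
with probability at most $(q+k)k/q^2=o(1)$. When they agree, the algorithm
returns the same partition on $f_R$, and pays at least $2m(k-1)$.

By averaging, for some fixed choice of owners the algorithm pays at least
$2m(k-1)$ on $f_R$ with probability $1-o(1)$ over its random bits. The optimum
is at most $(1+\delta)mk$, and the ratio of these two bounds is
$(2-2/k)/(1+\delta)>2-2/k-\epsilon$.
\end{proof}

\section{Hardness from Unique Games}
\label{sec:ug}

\begin{theorem}[\cite{EVW}]
\label{thm:ug}
Assume the Unique Games Conjecture. For fixed $k\ge3$ and $\epsilon>0$, it is
NP-hard to approximate \nwmc or \hmc with $k$ terminals within
$2-2/k-\epsilon$.
\end{theorem}

We start from the following result.

\begin{theorem}[Khot and Regev~\cite{KR08}]
\label{thm:kr}
Assume the Unique Games Conjecture and fix $\delta>0$. Given a graph
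$G=(V,E)$ with nonnegative vertex weights $\mu$ of total weight $1$, it is
NP-hard to distinguish between two cases: {\rm(a)} some independent set has
weight at least $\frac12-\delta$; {\rm(b)} every independent set has weight
at most $\delta$.
\end{theorem}

The reduction takes the tensor product of $G$ with the complete graph $K_k$,
and attaches terminals in the manner of Garg, Vazirani and
Yannakakis~\cite{GVY04}. The intermediate problem, Vertex Cover in
$k$-partite graphs, was shown to be hard by B\'erczi et al.~\cite{BCKLX16}
through a direct reduction from Unique Games.

\begin{proof}[Proof of Theorem~\ref{thm:ug}]
Create a node $(v,i)$ of weight $\mu(v)$ for each $v\in V$ and $i\in[k]$. Join
$(u,i)$ to $(v,j)$ whenever $uv\in E$ and $i\ne j$, and join the terminal
$t_i$ to every $(v,i)$. Describe a solution by the sets
$I_i=\{v:(v,i)\text{ is not deleted}\}$. Its cost is $k-\sum_i\mu(I_i)$. It is
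feasible exactly when, for all $i\ne j$, no edge of $G$ has one end in $I_i$
and the other in $I_j$.

In case (a), let every $I_i$ be the large independent set. The cost is at
most $k(\frac12+\delta)$. In case (b), feasibility makes each $I_i\cap I_j$
with $i\ne j$ independent. Hence
\[
\sum_i\mu(I_i)\ \le\ \mu\Big(\bigcup_iI_i\Big)+\sum_{i<j}\mu(I_i\cap I_j)
\ \le\ 1+\binom k2\delta,
\]
and the cost is at least $k-1-\binom k2\delta$. The ratio of the two bounds
tends to $2-2/k$ as $\delta\to0$.

For \hmc, take as vertices the terminals and the edges of the product graph.
Replace each node $(v,i)$ by a hyperedge of weight $\mu(v)$, consisting of
$t_i$ and the product edges incident to $(v,i)$. The feasibility condition
and the costs are unchanged.
\end{proof}

A recent preprint~\cite{OAI26} gives the gap in Theorem~\ref{thm:kr}
unconditionally. We do not rely on it, but with it the same reduction removes
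the assumption from Theorem~\ref{thm:ug}.

\begin{thebibliography}{99}

\bibitem{BCKLX16}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, E.~Lee and C.~Xu.
Global and fixed-terminal cuts in digraphs. arXiv:1612.00156, 2016.

\bibitem{BCJ24}
R.~Bi, K.~Chandrasekaran and S.~Joshi.
Monotone submodular multiway partition. arXiv:2411.05255, 2024.

\bibitem{CE11a}
C.~Chekuri and A.~Ene.
Submodular cost allocation problem and applications.
In \emph{ICALP}, 2011. arXiv:1105.2040.

\bibitem{CE11b}
C.~Chekuri and A.~Ene.
Approximation algorithms for submodular multiway partition.
In \emph{FOCS}, 2011. arXiv:1105.2048.

\bibitem{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87, 1970.

\bibitem{EVW}
A.~Ene, J.~Vondr\'ak and Y.~Wu.
Local distribution and the symmetry gap: Approximability of multiway
partitioning problems. In \emph{SODA}, 2013. Statement numbers refer to the
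full version, arXiv:1503.03905.

\bibitem{GVY04}
N.~Garg, V.~V.~Vazirani and M.~Yannakakis.
Multiway cuts in node weighted graphs.
\emph{J. Algorithms}, 50(1):49--61, 2004.

\bibitem{GHIM09}
M.~X.~Goemans, N.~J.~A.~Harvey, S.~Iwata and V.~Mirrokni.
Approximating submodular functions everywhere. In \emph{SODA}, 2009.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{KR08}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\epsilon$.
\emph{J. Comput. Syst. Sci.}, 74(3):335--349, 2008.

\bibitem{Lov83}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, pages 235--257, 1983.

\bibitem{OAI26}
OpenAI.
The factor-two hardness threshold for Vertex Cover.
Preprint, github.com/openai/math, September 2026.

\bibitem{San20}
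R.~Santiago.
New approximations and hardness results for submodular partitioning problems.
arXiv:2006.14312, 2020.

\bibitem{SF11}
Z.~Svitkina and L.~Fleischer.
Submodular approximation: Sampling-based algorithms and lower bounds.
\emph{SIAM J. Comput.}, 40(6):1715--1737, 2011.

\bibitem{V13}
J.~Vondr\'ak.
Symmetry and approximability of submodular maximization problems.
\emph{SIAM J. Comput.}, 42(1):265--304, 2013.

\bibitem{ZNI05}
L.~Zhao, H.~Nagamochi and T.~Ibaraki.
Greedy splitting algorithms for approximating multiway partition problems.
\emph{Math. Program.}, 102(1):167--183, 2005.

\end{thebibliography}

\end{document}
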